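\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tY}{\widetilde Y}
\newcommand{\nl}[1]{[\![#1]\!]}
\newcommand{\Uac}{U^{\mathrm{ac}}}
\newcommand{\itm}{\item[$\triangleright$]}

\title{Slip Lines Limit Filtered Discontinuous\\ Galerkin Output to Order $(2d+1)/(2d+2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

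\begin{document}
\maketitle

\begin{abstract}
Smoothness-Increasing Accuracy-Conserving (SIAC) filters raise Discontinuous
Galerkin (DG) output of degree $d$ to order $2d+1$ because the moments of the
output have that order. Whether accurate moments survive a discontinuity of a
nonlinear system is a question that goes back to Lax. We determine their order
for the semi-discrete upwind DG method, of any degree $d\ge1$ and without
limiter, applied to a weak slip line in a supersonic flow governed by the Euler
equations.

First we prove, with no assumption on the computed solution, that the method
is stable in the maximum norm and converges for every weak contact
discontinuity in such a flow. Then we show that a computed slip line radiates
sound, and we find the leading term of this sound explicitly. In the whole
acoustic wedge, at any distance from the discontinuity, the moment error has
exact order $(2d+1)/(2d+2)$. No symmetric or position-dependent filter removes
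it. The filtered output is therefore not even first-order accurate in a region
where the true solution is constant.
\end{abstract}

\section{Introduction}

Filters can improve Discontinuous Galerkin (DG) output because its moments, the
integrals against smooth test functions, are more accurate than its point
values. For smooth solutions of linear hyperbolic problems and degree $d$, the
moments have order $2d+1$. Convolution with a Smoothness-Increasing
Accuracy-Conserving (SIAC) kernel turns this into order $2d+1$ in $L^2$
\cite{BS,CLSS}. One-sided kernels \cite{RS,SRV,RLKV}, unified by Nguyen and
Peters as position-dependent (PSIAC) filters \cite{NP}, carry the construction
to the end of an interval. They are meant for discontinuities as well as for
boundaries: the data are cut at the jump and each smooth piece is filtered
on its own.

This use presumes that the jump has not spoiled the moments. Mock and Lax
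\cite{ML} proved that moments can stay accurate for linear equations, and Lax
\cite{Lax} argued that high-order information should be retained in nonlinear
computations too. Experiments and model problems speak against this for systems:
behind a shock one typically sees first order \cite{CC,ES}. However, we know of
no theorem that determines the moment accuracy of DG output for a discontinuous
solution of the Euler equations. Even boundedness of such output is commonly a
hypothesis \cite{LO}.

The contribution of this paper is such a theorem. Its answer lies below first
order. Specifically, for every degree $d\ge1$ and $\beta:=1/(2d+2)$, this paper
\begin{itemize}
\itm proves that DG output for a weak contact discontinuity in supersonic flow
exists for all time, is bounded uniformly in the mesh size $h$, and converges
(Theorem~\ref{thm:stab}, Corollary~\ref{cor:conv});
\itm shows that for a slip line the moment error away from the jump is
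$h^{1-\beta}$ times an explicit sound field, up to $O(h^{1-\beta/2})$
(Theorem~\ref{thm:mom}); and
\itm deduces that this error passes unchanged through every SIAC and PSIAC
filter, and through every smooth nonlinear post-processor with bounded stencil
(Corollary~\ref{cor:filter}).
\end{itemize}
For a slip line at $x=t$ with transverse velocities $\pm V$, in a gas with sound
speed $c$ and adiabatic exponent $\gamma$, the density error in
$0<|x-t|<ct$ is, in the sense of moments,
\begin{gather*}
 \rho_h-\rho\ \sim\ \frac{(\gamma-1)\beta I}{4c^3}\;h^{1-\beta}
 \Bigl(t-\frac{|x-t|}{c}\Bigr)^{\beta-1},\\
 I=\frac4\pi\,\Gamma(1-\beta)\Bigl(\frac{d!}{(2d+1)!}\Bigr)^{\frac1{d+1}}V^2+O(V^3).
\end{gather*}
The mechanism is simple. The method spreads the jump over a layer of width
$h^{1-\beta}t^\beta$. Since it conserves energy, the kinetic energy lost in the
layer becomes heat. The heated gas expands and pushes on its surroundings. The
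difficulty is to control the nonlinear scheme, for a jump of fixed size, while
the jump crosses $1/h$ cells.

\paragraph{Organization.}
Section~\ref{sec:bg} states the test problem and reviews earlier work.
Section~\ref{sec:cell} expands the action of one DG cell on the signal that
enters it. Section~\ref{sec:stab} constructs the layer and proves its
stability. Section~\ref{sec:filt} computes the moments and applies the result to
filters.

\section{Background}\label{sec:bg}

Here we fix the notation, the test problem and the class of filters, rewrite the
Euler equations in the mass coordinate, and review what is known near
discontinuities.

\subsection{Notation}
The following symbols keep their meaning throughout.
\begin{center}
\begin{tabular}{ll}
$d\ge1$, $\Pi_d$ & degree of the DG output, polynomials of degree at most $d$;\\
$m$, $\beta$, $b$ & $m:=d+1$, \ $\beta:=1/(2m)$, \ $b:=d!/(2d+1)!$;\\
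$\gamma>1$, $0<c<1$ & adiabatic exponent, reference sound speed;\\
$V$ & size of the jump;\\
$\mu$, $D$ & mass coordinate, $D:=\partial_\mu$;\\
$N\ge 3m+2$ & a large number of derivatives, depending only on $d$;\\
$\epsilon$ & a small constant.
\end{tabular}
\end{center}
We write $\|\cdot\|$ for the norm of $L^2(\R)$ and
$\langle\zeta\rangle:=(1+\zeta^2)^{1/2}$. Constants $C$, $c_0>0$ and those in
$\lesssim$ and $O(\cdot)$ depend only on $d,\gamma,c$ unless stated otherwise.
We often use the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
 \|D^if\|_{L^{2n/i}}\lesssim\|f\|_\infty^{1-i/n}\|D^nf\|^{i/n},
 \qquad 0\le i\le n .
\end{equation}
With H\"older's inequality it bounds a product of derivatives of bounded
functions, of total order $n$, in $L^2$ by the sum of the $L^2$ norms of their
$n$th derivatives.

\subsection{The test problem, the DG method and filters}
Planar flow of an ideal gas with transverse velocity $v$ obeys
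$\partial_tU+\partial_xF(U)=0$, where
\begin{gather*}
 U=(\rho,\rho u,\rho v,E),\qquad
 F(U)=(\rho u,\ \rho u^2+p,\ \rho uv,\ u(E+p)),\\
 E=\frac p{\gamma-1}+\frac{\rho(u^2+v^2)}2 .
\end{gather*}
Let $U_*$ be the state $\rho=u=1$, $v=0$, $p=p_0:=c^2/\gamma$. The matrix
$A:=F'(U_*)$ is diagonalizable with positive eigenvalues $1-c,1,1,1+c$. Put
$s:=\log(p\rho^{-\gamma}/p_0)$ and $Y:=(v,s)$.

Let $U_L,U_R$ be two states with $u=1$ and $p=p_0$, and let
$V:=\max(|Y_L|,|Y_R|)$. We solve on $x>0$ with initial state $U_R$ and inflow
state $U_L$. The exact solution is the \emph{contact discontinuity} $U=U_L$ for
$x<t$, $U=U_R$ for $x>t$. We call it a \emph{slip line} if
$Y_L=(V,0)$ and $Y_R=(-V,0)$ with $V>0$.

The DG output $U_h$ has degree $d$ on each cell $(jh,(j+1)h]$, $j\ge0$, starts
from $U_R$, and satisfies for all $\phi\in\Pi_d$
\begin{equation}\label{eq:DG}
 \int_{jh}^{(j+1)h}\bigl(\partial_tU_h\,\phi-F(U_h)\,\phi'\bigr)\,dx
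 +F(U_{j+1})\,\phi((j+1)h)-F(U_j)\,\phi(jh)=0 .
\end{equation}
Here $U_j(t)$ is the trace of $U_h$ at $jh$ from the left, and $U_0:=U_L$.
Near $U_*$ the Godunov, Roe, HLL and HLLC fluxes all reduce to this upwind flux.

\begin{definition}[local filter]\label{def:filter}
A local filter maps $g$ to $x\mapsto\int g\,dK_{h,x}$. The signed, possibly
matrix-valued measures $K_{h,x}$ reproduce constants, have uniformly bounded
total variation, and are supported within a distance of $x$ that tends to $0$
with $h$.
\end{definition}
Symmetric SIAC filters of any degree and any scaling that tends to zero are
local filters. So are PSIAC filters, because their coefficients are polynomials
in the scaled position \cite{NP}, which ranges over a bounded interval.

\subsection{The mass coordinate}\label{sec:mass}
Since all wave speeds are positive, we treat $x$ as the evolution variable.
Let $q:=\rho u$ and $d\mu=q\,dt-\rho\,dx$. In the von Mises variables $(x,\mu)$
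a conservation law $\partial_t\alpha+\partial_xf=0$ becomes
$\partial_x(f/q)=D(f/u-\alpha)$. With $\bar u:=u-1$ and $\bar p:=p-p_0$ define
\[
 Z:=\Bigl(\frac1q-e^{s/\gamma},\ \bar u+\frac{\bar p}q\Bigr),\qquad
 G:=\Bigl(\frac1u-1,\ \frac{\bar p}u\Bigr),\qquad W:=(Y,Z).
\]
At $U_*$ we have $dZ=(-dp/c^2-du,\ du+dp)$. So $W$ is a coordinate system near
$U_*$, and $Z=0$ exactly when $\bar u=\bar p=0$. In particular $G(Y,0)=0$.
Smooth solutions satisfy
\begin{equation}\label{eq:L}
 \partial_xW=\cL W:=(0,\ DG(W)).
\end{equation}
We extend $\cL$ to functions of $W,DW,\dots$ by the chain rule and $\cL D=D\cL$.
The acoustic energy
\[
 \eta:=\frac{\bar u^2}2+\frac{p}{(\gamma-1)\rho}+\frac{p_0}\rho
 -\frac{\gamma p_0e^{s/\gamma}}{\gamma-1}+\frac{\bar p\bar u}q
 \quad\text{satisfies}\quad \cL\eta=D(\bar p\bar u/u).
\]
It vanishes to second order at $Z=0$. At $U_*$ its quadratic part is
$\bar u^2/2+\bar p^2/(2c^2)+\bar p\bar u$, which is positive definite because
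$c<1$. Hence, for small $Y$,
\[
 S(Y):=\eta_{ZZ}(Y,0)>0,\qquad B(Y):=G_Z(Y,0)\ \text{is invertible},\qquad
 SB=B^{\mathsf T}S .
\]
Indeed $B(0)$ has the eigenvalues $1-1/(1\pm c)$, and $SB$ is the $Z$-Hessian of
$\bar p\bar u/u$ at $Z=0$.

\subsection{Review of accuracy near discontinuities}
For linear advection, DG output is accurate outside a thin neighborhood of a
jump \cite{CG,ZS}. For nonlinear scalar laws, the filter estimates of \cite{MR}
concern smooth solutions. Shu and Wong \cite{SW} observed that spectral
approximations of shocks lose moment accuracy. Order reduction behind shocks of
systems is documented by experiments and model analyses in \cite{CC,ES,CKKO}.

Banks, Aslam and Rider \cite{BAR} derived from the modified equation that a
scheme of order $r$ spreads a contact over a width $h^{r/(r+1)}$. With $r=2d+1$
this is our exponent. There it describes the error at the jump. We show that it
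also governs the error far from the jump. That intermediate states of a captured
discontinuity can emit spurious waves is known from computations
\cite{Toro,ZR}.

Our stability proof borrows from viscous theory. The self-similar layer is an
analog of the viscous contact wave \cite{HMX}. The monotone weight in Step~3
below follows Goodman \cite{Goo}, and the weighted estimate in Step~2 plays the
role of the heat-kernel inequality of \cite{HLM}.

\section{Signals across one cell}\label{sec:cell}

The problem is invariant under $(x,t,h)\mapsto(x/h,t/h,1)$. Until stated
otherwise we take $h=1$, and we extend $U_h$ and all $U_j$ by $U_R$ to $t<0$.
Let $\ab(\xi,t):=U_h(j+\xi,t)$, $0<\xi\le1$. Then \eqref{eq:DG} is an ordinary
differential equation
\[
 \partial_t\ab=\mathcal F(\ab,U_j),\qquad U_{j+1}=\ab(1,\cdot),
\]
in $\Pi_d^4$ with input $U_j$, and $\mathcal F(U,U)=0$ for constant states $U$.

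For the scalar equation with speed $\lambda>0$, a cell multiplies the frequency
$\omega$ by $R(-i\omega/\lambda)$. Here $R$ is the Pad\'e approximant of $e^z$
with numerator of degree $d$ and denominator $R_{\rm den}$ of degree $m$
\cite{LR}. If $R_{\rm den}(0)=1$, its leading coefficient is $\pm b$, and
\begin{equation}\label{eq:pade}
 |R(i\omega)|^2=1-\frac{b^2\omega^{2m}}{|R_{\rm den}(i\omega)|^2},\qquad
 R(z)=e^z-\tfrac{b^2}2(-z^2)^m+O(z^{2m+1}).
\end{equation}

\begin{lemma}[cell response]\label{lem:cell}
Let $\|U_j-U_*\|_\infty\le\epsilon$. Then $\ab$ exists for all $t$ and
$\|\ab-U_*\|_\infty\lesssim\epsilon$. If $U_j$ and its derivatives up to order
$l$ are bounded and converge exponentially as $t\to\infty$, the same holds for
$\ab$ up to order $l+1$. For $1\le i\le\min(l,N)$,
\[
 \|\partial_t^i\ab\|\lesssim\|\partial_t^iU_j\|,\qquad
 \|\partial_t^iU_{j+1}-R(-A^{-1}\partial_t)\,\partial_t^iU_j\|
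 \lesssim\epsilon\|\partial_t^iU_j\| .
\]
\end{lemma}
\begin{proof}
The Jacobian $\mathcal F_\ab$ at $U_*$ splits into scalar cells. With zero input,
a scalar cell satisfies
$\partial_t\int|a|^2=-\lambda(|a(0)|^2+|a(1)|^2)$. An eigenfunction whose
eigenvalue $z$ has $\operatorname{Re}z\ge0$ therefore has $a(0)=a(1)=0$. The
cell equation then gives $za+\lambda a'=0$, so $a=0$. Hence
$K(t):=e^{t\mathcal F_\ab}1_{t>0}$ decays exponentially. We have
\[
 \ab-U_*=K*\bigl(\mathcal F_U\,(U_j-U_*)+\mathcal F_2(\ab,U_j)\bigr),
\]
where $\mathcal F_2$ vanishes to second order at $U_*$. Contraction in
$L^\infty$, and in exponentially weighted $L^\infty$ for $\ab-U_L$, gives
existence and convergence. The differential equation supplies the extra
derivative. By \eqref{eq:GN},
$\|\partial_t^i\mathcal F_2\|\lesssim\epsilon(\|\partial_t^i\ab\|+\|\partial_t^iU_j\|)$,
which gives both estimates.
\end{proof}

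In particular, for small $V$ the first $N$ cells smooth the inflow step:
\begin{equation}\label{eq:start}
 |\partial_t^i(U_j-U_L)|\lesssim Ve^{-t/C},\qquad 0\le i\le j\le N,\quad t>0 .
\end{equation}
We label the signal at the break point $j$ by the mass that has passed it:
\[
 \mu_j(t):=-j\rho_R+\int_0^tq(U_j)\,dt,\qquad W_j(\mu_j(t)):=W(U_j(t)).
\]
Conservation of mass in \eqref{eq:DG} says that $\mu_{j+1}=\mu_j-g$, where $g$ is
the mass in the cell. Since $\partial_t=qD$, \eqref{eq:GN} shows that
$\|\partial_t^iU_j\|$ and $\|D^iW_j\|$ are comparable for each $1\le i\le N$.

For the rest of this section fix $j\ge N$, write $W:=W_j$, regard $\ab$ as a
function of $\mu=\mu_j(t)$, and assume
\[
 \|W\|_\infty+|W|_1\lesssim\epsilon,\qquad\text{where}\quad
 |W|_n:=\sum_{i=n}^N\|D^iW\| .
\]

\begin{definition}[weights and remainders]
A function $f(\mu)$ is \emph{tame} if $\|f\|_\infty\lesssim1$ and
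$\|D^if\|\lesssim|W|_i$ for $i\ge1$. The class $\cR_n$ consists of finite sums,
and averages over a parameter, of products
\[
 f_0\,D^{i_1}f_1\cdots D^{i_r}f_r,\qquad i_k\ge1,\quad i_1+\dots+i_r=n,
\]
with tame $f_k$. The class $\cP_n$ of \emph{differential polynomials of weight
$n$} consists of the finite sums in which $f_0$ is a smooth function of $W$ and
$f_1,\dots,f_r$ are components of $W$.
\end{definition}
Tameness is required up to some order that may drop by a bounded amount in each
operation below. The number of operations depends only on $d$. We choose $N$ so
large that $2m+2$ derivatives remain. All tame functions that occur converge
exponentially at $\pm\infty$, so integration by parts creates no boundary terms.

\begin{lemma}[calculus of remainders]\label{lem:R}
The components of $\ab$ are tame. Derivatives and smooth functions of tame
functions are tame. For $n\ge1$ we have $\cR_{n+1}\subset\cR_n$,
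$D\cR_n\subset\cR_{n+1}$, $\cR_n\cR_l\subset\cR_{n+l}$, and
\begin{align}
 \|r\|&\lesssim|W|_n &&\text{for } r\in\cR_n,\label{eq:R1}\\
 \Bigl|\int\psi r\Bigr|&\lesssim|W|_n\bigl(\|D^n\psi\|+|W|_n\|\psi\|_\infty\bigr)
 &&\text{for } r\in\cR_{2n}.\label{eq:R2}
\end{align}
If $g$ is tame, $|Dg|\le\frac12$ and $\Phi:=(\mathrm{id}-g)^{-1}$, then
$\cR_n\circ\Phi\subset\cR_n$.
\end{lemma}
\begin{proof}
The claims on tameness and \eqref{eq:R1} follow from Lemma~\ref{lem:cell} and
\eqref{eq:GN}. The inclusions follow from the definition, since $Df$ is tame
with $f$. For \eqref{eq:R2}, at most one factor carries more than $n$
derivatives. Integrate by parts until it carries $n$, and use H\"older's
inequality and \eqref{eq:GN}. Finally
$D^i(f\circ\Phi)=\bigl[((1-Dg)^{-1}D)^if\bigr]\circ\Phi$, and for tame $f$ the
bracket lies in $\cR_i$. So $f\circ\Phi$ is tame. The identity
$(Df)\circ\Phi=((1-Dg)\circ\Phi)\,D(f\circ\Phi)$ now gives the last claim.
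\end{proof}

Next we compare one cell with the Taylor polynomial of the exact evolution,
\[
 \cT(W):=\sum_{i=0}^{2m+1}\frac{\cL^iW}{i!}.
\]

\begin{lemma}[one-cell expansion]\label{lem:exp}
There are $A_i\in\cP_i$ with $A_0=U(W)$ and $\ab-\sum_{i<n}A_i\in\cR_n$ for
$1\le n\le2m+2$. Moreover
\begin{equation}\label{eq:exp}
 W_{j+1}=\cT(W)+\cE,\qquad \cE=P(W)+\widehat P(W)+r,
\end{equation}
where $P\in\cP_{2m}$ and $\widehat P\in\cP_{2m+1}$ are independent of $j$, and
$r\in\cR_{2m+2}$. The linearization of $P$ at $W=0$ is
\[
 -\tfrac{b^2}2\Lambda(-D^2)^m,\qquad
 \Lambda:=\operatorname{diag}\bigl(\mathrm{Id}_2,\ (\mathrm{Id}_2-B(0))^{2m}\bigr).
\]
\end{lemma}
\begin{proof}
\emph{Expansion.} Since $\mathcal F_\ab$ is invertible, the equation
$q(W)D\ab=\mathcal F(\ab,U(W))$ can be solved as $\ab=\mathcal G(W,D\ab)$, with
$\mathcal G$ smooth and $\mathcal G(W,0)=U(W)$. This is the claim for $n=1$. If
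it holds for $n$, then $D\ab-\sum_{i<n}DA_i\in\cR_{n+1}$, and Taylor's formula
for $\mathcal G$ in its second argument gives the claim for $n+1$.

Let $f:=W(\ab(1))$, let $g$ be the cell mass, and put
$\Phi_\theta:=(\mathrm{id}-\theta g)^{-1}$. Then $W_{j+1}=f\circ\Phi_1$. Each
$\theta$-derivative of $f\circ\Phi_\theta$ applies
$\partial_\theta+g(1-\theta Dg)^{-1}D$ before the composition. The $n$th
derivative thus lies in $\cR_n$ by Lemma~\ref{lem:R}. Taylor's formula in
$\theta$ yields Lagrange's expansion
\begin{equation}\label{eq:lagr}
 W_{j+1}-f-\sum_{i=1}^{2m+1}\frac1{i!}D^{i-1}(g^iDf)\in\cR_{2m+2}.
\end{equation}
So $W_{j+1}$ is a sum of differential polynomials of weights $0,\dots,2m+1$ and
a remainder in $\cR_{2m+2}$.

\emph{Consistency.} We show that the weights below $2m$ agree with $\cT$. This
is a statement about formal series of differential polynomials. The argument
adapts nodal superconvergence of DG for ordinary differential equations
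\cite{DHT}. Write $O_n$ for a series of weight at least $n$.

Let $U^e(\xi)$ be the formal Taylor series in $x$ of the exact solution with
$U^e(0)=U(W)$. Its coefficient of $\xi^i$ has weight $i$. Its truncation at
degree $d$ solves the cell equation up to $O_m$. Since $\mathcal F_\ab$ is
invertible, $\ab-U^e=O_m$. Put $e:=F(\ab)-F(U^e)=O_m$. Then
\[
 \ab-U^e=\sum_{l\ge0}(\xi-1)^lM_l\,e+O_{2m},\qquad M_l=O_l,
\]
where $\sum_l(\xi-1)^lM_l=F'(U^e)^{-1}$. For $\phi\in\Pi_d$ the error equation is
\[
 \partial_t\int_0^1(\ab-U^e)\phi=\int_0^1e\phi'-e(1)\phi(1).
\]
Let $e_i:=\int_0^1(\xi-1)^ie$. For $i\ge d$ we have $e_i=O_{2m-1-i}$, because
$e=O_m$. For $i<d$, the choice $\phi=(\xi-1)^{i+1}$ gives
\[
 (i+1)e_i=\partial_t\sum_lM_le_{i+1+l}+O_{2m+1}.
\]
By downward induction $e_i=O_{2m-1-i}$ for all $i$. Hence
$\int_0^1(\ab-U^e)=O_{2m-1}$, and $\phi=1$ gives $e(1)=O_{2m}$.

Thus $f$ is exact up to $O_{2m}$ and $g$ is exact up to $O_{2m-1}$. In
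\eqref{eq:lagr}, $g$ always multiplies $Df=O_1$. For exact $f$ and $g$, the
series is the change of variables of Section~\ref{sec:mass} and equals
$\sum_i\cL^iW/i!$. This proves \eqref{eq:exp}.

Finally, the linearized map acts on a wave of speed $\lambda$ as
$e^DR(-D/\lambda)$, and the exact one as $e^De^{-D/\lambda}$. Now use
\eqref{eq:pade} and the eigenvalues $1/(1\pm c)$ of $\mathrm{Id}_2-B(0)$.
\end{proof}

\section{Stability of the computed contact}\label{sec:stab}

We first construct the layer that replaces the jump, and a norm adapted to it.
Then we bound the distance of the DG signals from this layer, uniformly in $j$.

\subsection{The layer}
Subscripts $Y$ and $Z$ on $P$ and $\cE$ denote components. Since $\cL Y=0$, the
leading dynamics at $Z=0$ is $\partial_xY=P_Y(Y,0)$. We seek a solution
$\cY(\mu/x^\beta)$.

\begin{lemma}[self-similar profile]\label{lem:prof}
For small $V$ there is a solution of $-\beta\zeta\cY'=P_Y(\cY,0)$ with
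$\cY(-\infty)=Y_R$, $\cY(\infty)=Y_L$ and
\begin{equation}\label{eq:decay}
 |\cY^{(i)}(\zeta)|\lesssim V\langle\zeta\rangle^{-4},\qquad 1\le i\le 2N .
\end{equation}
If $k$ has Fourier transform $e^{-b^2\omega^{2m}/2}$, then
$|\cY'-(Y_L-Y_R)k|\lesssim V^2\langle\zeta\rangle^{-4}$.
\end{lemma}
\begin{proof}
With $g:=\cY'$ the equation reads
\begin{equation}\label{eq:ode}
 \tfrac{b^2}2(-1)^mg^{(2m-1)}-\beta\zeta g=f,\qquad \int g=Y_L-Y_R,
\end{equation}
where $f$ is the nonlinear part of $P_Y(\cY,0)$. For given $f$ this is the
initial value problem
\[
 \hat g'+mb^2\omega^{2m-1}\hat g=i\hat f/\beta,\qquad \hat g(0)=Y_L-Y_R .
\]
Fix a large integer $l$. Use the solution formula on a bounded interval.
Outside it, multiply by
$\operatorname{sgn}(\omega)\langle\omega\rangle^{2l+2m-1}\bar{\hat g}$ and
integrate. This gives
\[
 \|g\|_{H^{l+2m-1}}+\|\zeta g\|_{H^l}\lesssim\|f\|_{H^l}+V .
\]
The norm on the left controls $\|g\|_{L^1}$. On a ball of radius $CV$ in this
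norm, the map from $g$ to $f\in H^l$ has size $O(V^2)$ and Lipschitz constant
$O(V)$. Contraction gives a solution, with $g-(Y_L-Y_R)k=O(V^2)$ in this norm.

Every term of $P_Y(\cY,0)$ contains $g$ or a derivative of $g$. Dividing the
equation by $\zeta$ and differentiating, we get
$|g^{(i)}|\lesssim\langle\zeta\rangle^{-1}\max_{i'\le i+2m-1}|g^{(i')}|$.
Four iterations give \eqref{eq:decay}. The difference $g-(Y_L-Y_R)k$ solves the
differential equation in \eqref{eq:ode} with
$f=O(V^2\langle\zeta\rangle^{-4})$, derivatives included. The same iteration
gives the last claim.
\end{proof}

Define
\begin{gather*}
 \Theta_j:=j^\beta,\qquad \kappa_j:=\langle\mu/\Theta_j\rangle^{-1},\qquad
 \sigma_j:=\Theta_j^{-m-1/2}=j^{-(1+\beta)/2},\\
 \tW_j=(\tY_j,0):=(\cY(\mu/\Theta_j),0),\qquad w_j=(y_j,Z_j):=W_j-\tW_j,\\
 H_j(f):=j^{-1/2}\|\kappa_jf\|,\qquad \nl{f}_j:=H_j(f)+\|D^mf\|,\\
 \nu_j:=\nl{w_j}_j,\qquad \delta_j:=|W_j|_{m+1}+V\sigma_j .
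\end{gather*}
We drop the index $j$ when it is clear. Note that $\Theta^{2m}=j$ and
$\sum\sigma_j^2<\infty$. For $i\ge1$ we have
$|D^i\tW|\lesssim V\Theta^{-i}\kappa^4$, so $\|D^iw\|\lesssim\delta$ for
$m<i\le N$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 \int\kappa^2|f|\lesssim\Theta^{m+1/2}H(f).
\end{equation}

\begin{lemma}[layer norm]\label{lem:norm}
\begin{itemize}
\item[(a)] $H(D^lf)\lesssim\Theta^{-l}\nl f$ for $0\le l\le m$.
\item[(b)] $H(f)^2\lesssim j^{-1}\int_{|\mu|\ge\Theta}\kappa^2|f|^2+\|D^mf\|^2$.
\item[(c)] Let $n\in\{1,2\}$, $r\ge2/n$, $0\le l_k\le m$ and
$i:=2m/n-\sum_{k=1}^rl_k\ge0$. Put $\chi:=1$ if $i=0$ and
$\chi:=\Theta^{-i}\kappa^2$ otherwise. There are $\theta_k\in[0,1]$ with sum
$2/n$ such that
\[
 \Bigl\|\chi\prod_{k=1}^rD^{l_k}f_k\Bigr\|_{L^n}\lesssim
 \prod_{k=1}^r\|f_k\|_\infty^{1-\theta_k}\nl{f_k}^{\theta_k}.
\]
\end{itemize}
\end{lemma}
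\begin{proof}
By scaling take $\Theta=1$. On each unit interval $J$, $\kappa$ is comparable to
a constant $\kappa_J$, and
$\|f\|_{H^m(J)}\lesssim\|f\|_{L^2(J)}+\|D^mf\|_{L^2(J)}$. Hence
$\sum_J\kappa_J^2\|f\|_{H^m(J)}^2\lesssim\nl f^2$, which is (a). Part (b) is
Poincar\'e's inequality on $[-2,2]$. For $i=0$, (c) follows from \eqref{eq:GN}.
For $i>0$ choose $\theta_k\in[l_k/m,1]$ with sum $2/n$. Then
\[
 \|D^{l_k}f_k\|_{L^{2/\theta_k}(J)}\lesssim
 \|f_k\|_\infty^{1-\theta_k}\|f_k\|_{H^m(J)}^{\theta_k}.
\]
Apply H\"older's inequality on $J$ and then to the sum over $J$.
\end{proof}

\begin{lemma}[truncation error near the layer]\label{lem:trunc}
Let $V\le\epsilon$ and $\|w\|_{H^N}\le\epsilon$. For $\psi\in H^{m+1}$,
\begin{equation}\label{eq:trunc}
 \int\psi\cdot\cE=\int\psi\cdot P(\tW)-\tfrac{b^2}2\int D^m\psi\cdot\Lambda D^mw
 +O(\mathrm{Err}(\psi)),
\end{equation}
where
\[
 \mathrm{Err}(\psi):=(\epsilon\nu+\delta)\nl\psi+\delta\|D^{m+1}\psi\|
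 +(\nu^2+\delta^2)\|\psi\|_\infty .
\]
If $f$ is smooth and $f(Y,0)=0$, then
\begin{equation}\label{eq:comp}
 \nl{f(W)-f'(0)w}\lesssim\epsilon\nu .
\end{equation}
\end{lemma}
\begin{proof}
The remainder $r$ in \eqref{eq:exp} is covered by \eqref{eq:R2} with $n=m+1$.

Expand $P(\tW+w)-P(\tW)$ and subtract the linearization of $P$ at $0$, applied
to $w$. What is left is a sum of products of weight $2m$. Each consists of a
smooth function of $(\tW,w)$, derivatives of $\tW$, and at least one factor
$D^lw$ with $l\ge0$. Multiply by $\psi$ and integrate by parts until no factor
$w$ or $\psi$ carries more than $m$ derivatives. Every resulting term has one of
three forms.
\begin{itemize}
\itm It contains a derivative of $\tW$. Lemma~\ref{lem:norm}(c) with $n=1$
bounds it by $V\|\psi\|_\infty^{1-\theta}\nl\psi^\theta\nu^{2-\theta}$ for some
$\theta\in[0,1]$.
\itm It contains no derivative of $\tW$ but at least two factors from $w$. The
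same lemma bounds it by
$\nu\,(\epsilon\nl\psi)^\theta(\nu\|\psi\|_\infty)^{1-\theta}$.
\itm It is $D^m\psi\,D^mw$ times a coefficient of size $O(\epsilon)$.
\end{itemize}
All three are $O(\epsilon\nu\nl\psi+\nu^2\|\psi\|_\infty)$.

Regard $\widehat P$ as a differential polynomial of weight $2m$ in the pair
$(W,DW)$. Since $\nl{Dw}\lesssim\nu+\delta$, the same argument applies. The
linear part contributes $O(\|D^m\psi\|\delta)$. By \eqref{eq:CS}, the term
$\widehat P(\tW)=O(V\Theta^{-2m-1}\kappa^2)$ contributes $O(V\sigma H(\psi))$.
This proves \eqref{eq:trunc}.

For \eqref{eq:comp}, write $f(W)-f'(0)w=f_1(W)Z$ with $f_1(0)=0$. The bound for
$H$ is immediate. For $D^m$ use Leibniz' rule and Lemma~\ref{lem:norm}(c) with
$n=2$.
\end{proof}

\subsection{The uniform bound}

\begin{theorem}[Stability of weak contacts]\label{thm:stab}
For each $d\ge1$, $\gamma>1$ and $0<c<1$ there is $V_0>0$ such that for
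$V\le V_0$ the DG output exists for all time and
\[
 \sup_{j\ge N}\|w_j\|_{H^N}^2+\sum_{j\ge N}(\nu_j^2+\delta_j^2)\lesssim V^2 .
\]
In particular $|U_h-U_*|\lesssim V$ for all $x$, $t$ and $h$.
\end{theorem}
\begin{proof}
Let
\[
 X_n^2:=\max_{N\le j\le n}\|w_j\|_{H^N}^2+\sum_{j=N}^n(\nu_j^2+\delta_j^2).
\]
By \eqref{eq:start}, $X_N\lesssim V$, and by definition $V\lesssim X_n$. While
$X_n$ is small, Lemma~\ref{lem:cell} and $W_{n+1}-W_n\in\cR_1$ give
$X_{n+1}\lesssim X_n$. By induction it suffices to find $\epsilon$ and $C_0$,
independent of $n$, such that
\[
 V\le\epsilon\ \text{ and }\ X:=X_n\le\epsilon\quad\Longrightarrow\quad X\le C_0V .
\]
Put
\[
 \cN_j:=\epsilon\nu_j^2+\nu_j\delta_j+\delta_j^2,\qquad
 \cB:=VX+\sum_{j=N}^n\cN_j,\qquad \cZ:=\max_{N\le j\le n}\|Z_j\|.
\]
Step 1 shows that $\cB$ is small compared with $X^2$, up to a multiple of $VX$.
Steps 2--5 show that $X^2\lesssim\cB$. Sums of increments run over $N\le j<n$.

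\smallskip\noindent\emph{Step 1: high derivatives.}
For each $\theta>0$ there is $C_\theta$ such that, for $\epsilon$ small
depending on $\theta$,
\begin{equation}\label{eq:s1}
 \Bigl(\sum_{j=N}^n\delta_j^2\Bigr)^{1/2}\le2\theta X+C_\theta V .
\end{equation}
Let $a_j:=\|\partial_t^NU_j\|$, measured in an eigenbasis of $A$. Split the
frequencies at a small $\omega_0$. Lemma~\ref{lem:cell} and \eqref{eq:pade} give
\[
 a_{j+1}\le(1-c_0\omega_0^{2m}+C\epsilon)a_j+C\omega_0^{N-m-1}\delta_j .
\]
If $\epsilon\ll\omega_0^{2m}$, then $N\ge3m+2$ implies
$(\sum a_j^2)^{1/2}\lesssim\omega_0^{-2m}V+\omega_0X$. Interpolation between
$D^mw$ and $D^Nw$ gives $\delta_j\le\theta\nu_j+C'_\theta(a_j+V\sigma_j)$.
Choosing first $\omega_0$ and then $\epsilon$ proves \eqref{eq:s1}.

\smallskip\noindent\emph{Step 2: the transported variables.}
The $Y$-component of $\cT(W)$ is $Y$. By Lemma~\ref{lem:prof},
$\tY_{j+1}-\tY_j=P_Y(\tW_j)+O(Vj^{-2}\kappa^2)$. So \eqref{eq:trunc} and
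\eqref{eq:CS} yield
\begin{equation}\label{eq:y}
 \int\psi\cdot(y_{j+1}-y_j)=-\tfrac{b^2}2\int D^m\psi\cdot D^my_j+O(\mathrm{Err}(\psi)).
\end{equation}
By \eqref{eq:R1}, $\|y_{j+1}-y_j\|\lesssim\delta_j$. The choice $\psi=y_j$ gives
\[
 \|y_{j+1}\|^2-\|y_j\|^2+b^2\|D^my_j\|^2=O(\cN_j).
\]
Next we use the spreading of the layer. We have
$\kappa_{j+1}^2-\kappa_j^2\ge c_0j^{-1}\kappa_j^2\,1_{|\mu|\ge\Theta_j}$. Take
$\psi=\kappa_{j+1}^2y_j$ in \eqref{eq:y}. By Lemma~\ref{lem:norm}(a),
$\nl\psi\lesssim\nl{y_j}$ and $\|D^{m+1}\psi\|\lesssim\nu+\delta$.
Lemma~\ref{lem:norm}(b) and Young's inequality then give
\[
 \|\kappa_{j+1}y_{j+1}\|^2-\|\kappa_jy_j\|^2\ge c_0H_j(y_j)^2-C\|D^my_j\|^2-C\cN_j .
\]
Summing both relations, we obtain
\begin{equation}\label{eq:s2}
 \max_j\|y_j\|^2+\sum\nl{y_j}_j^2\lesssim\cB .
\end{equation}

\smallskip\noindent\emph{Step 3: sound leaves the layer.} We claim
\begin{equation}\label{eq:s3}
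 \sum H_j(Z_j)^2\lesssim\cZ X+\cB .
\end{equation}
Let $M_j:=\int Z_j^{\mathsf T}\Sigma_jZ_j$, with the symmetric matrix
$\Sigma_j:=\arctan(\mu/\Theta_j)\,(SB)(\tY_j)$. Then
$|\Sigma_{j+1}-\Sigma_j|\lesssim1/j$.

By Lemma~\ref{lem:exp}, $Z_{j+1}-Z_j=DG(W)+r$ with $r\in\cR_2$. Since
$\|DG\|^2\le\|G\|\,\|D^2G\|$,
\[
 \|Z_{j+1}-Z_j\|^2\le\|DG\|^2+4\cZ\|r\|\lesssim\cZ|W|_2 .
\]
Write $G(W)=z+G_2$ with $z:=B(\tY)Z$. The part $G_2$ is quadratic in $w$, and
$|DG_2|\lesssim|w||Dw|+V\Theta^{-1}\kappa^2|w|^2$. For small $V$,
\[
 2\int Z^{\mathsf T}\Sigma\,Dz
 =-\int z^{\mathsf T}D\bigl(\arctan(\mu/\Theta)\,S(\tY)\bigr)z
 \le-c_0\Theta^{-1}\|\kappa Z\|^2 .
\]
Multiplying the increment of $M_j$ by $\Theta/j=j^{\beta-1}$, we find
\[
 H_j(Z_j)^2\lesssim j^{\beta-1}(M_j-M_{j+1})+CV\nu_j^2
 +C\cZ j^{\beta-1}\bigl(|W_j|_2+\|Dw_j\|_\infty+\cZ/j\bigr).
\]
By summation by parts, the first terms add up to $O(\cZ^2)$. Since $m\ge2$,
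interpolation at the scale $\Theta$ gives
\[
 |W|_2+\|Dw\|_\infty\lesssim\Theta^{-3/2}X+\Theta^{m-3/2}(\nu+\delta).
\]
Now $j^{\beta-1}\Theta^{-3/2}=j^{-1-\beta/2}$ is summable and
$j^{\beta-1}\Theta^{m-3/2}=\sigma_j$ is square summable. This proves
\eqref{eq:s3}.

\smallskip\noindent\emph{Step 4: acoustic energy.}
Up to $\cR_{2m+2}$, $\eta(\cT(W))$ equals $\sum_{i\le2m+1}\cL^i\eta/i!$. The
terms with $i\ge1$ are $\mu$-derivatives and have zero integral. Also
$\eta'(\cT(W))=\psi_0+\psi_1$ up to $\cR_2$, where
\[
 \psi_0:=\eta'(W),\qquad \psi_1:=\eta''(W)\cL W .
\]
Since $\cE\in\cR_{2m}$, \eqref{eq:R1} and \eqref{eq:R2} give
\[
 \int\bigl(\eta(W_{j+1})-\eta(W_j)\bigr)=\int(\psi_0+\psi_1)\cdot\cE+O(\delta^2).
\]
By \eqref{eq:comp}, $\nl{\psi_0-(0,S(0)Z)}\lesssim\epsilon\nu$ and
$\nl{G(W)}\lesssim\nu$. Hence $H(\psi_1)\lesssim H(DG)\lesssim\Theta^{-1}\nu$.
By \eqref{eq:R1}, the norms of $D^m\psi_1$ and of $D^{m+1}(\psi_0+\psi_1)$ are
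$O(\delta)$. So $\mathrm{Err}(\psi_0+\psi_1)\lesssim\cN_j$.

It remains to examine the two main terms of \eqref{eq:trunc}. The matrix
$S(0)(\mathrm{Id}_2-B(0))^{2m}$ is positive definite, because $SB$ is symmetric.
Further $P(\tW)=O(Vj^{-1}\kappa^2)$, so \eqref{eq:CS} gives
$\int\psi_1\cdot P(\tW)=O(V\sigma\nu)$. Finally
$\psi_0=(0,S(\tY)Z)+O(|w|^2)$. Altogether
\begin{equation}\label{eq:s4}
 \int\bigl(\eta(W_{j+1})-\eta(W_j)\bigr)+c_0\|D^mZ_j\|^2\le\Omega_j+C\cN_j,
\end{equation}
where $\Omega_j$ is the work done by the layer:
\[
 \Omega_j:=\frac1j\int Z_j\cdot\bigl[S(\cY)P_Z(\cY,0)\bigr](\mu/\Theta_j)\,d\mu .
\]

\smallskip\noindent\emph{Step 5: the total work is bounded.}
Estimating each $|\Omega_j|$ by \eqref{eq:CS} would lose a power of $n$. Instead
we write $\Omega_j$ as an increment. Let $\Psi(0)=0$ and
$\Psi'=B(\cY)^{-\mathsf T}S(\cY)P_Z(\cY,0)$, so that $|\Psi|\lesssim V$. Fix
$\chi\in C_c^\infty$ equal to $1$ on $[-1,1]$, and put
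\[
 \psi_j:=j^{\beta-1}\Psi(\mu/\Theta_j)\chi(\mu/j),\qquad L_j:=\int\psi_j\cdot Z_j .
\]
From \eqref{eq:decay},
\begin{gather*}
 \|\psi_j\|\lesssim Vj^{\beta-1/2},\qquad
 \|\psi_j\|_\infty\lesssim Vj^{\beta-1},\qquad
 \|D^m\psi_j\|\lesssim Vj^{3(\beta-1)/2},\\
 \|\psi_{j+1}-\psi_j\|+\|D\psi_j-j^{-1}\Psi'(\mu/\Theta_j)\|\lesssim Vj^{\beta-3/2}.
\end{gather*}
By \eqref{eq:L} and \eqref{eq:exp},
\[
 Z_{j+1}-Z_j=D(G+G_1)+\cE_Z,\qquad G_1:=\sum_{i=1}^{2m}\frac{\cL^iG}{(i+1)!}.
\]
Every term of $G_1$ has positive weight and contains $Z$ or a derivative of $Z$.
Hence $|G_1|\lesssim\Theta^{-1}|w|+\sum_{i=1}^{2m}|D^iw|$, and
$H(G_1)\lesssim\Theta^{-1}(\nu+\delta)$. Integrate by parts and use
$G=B(\tY)Z+O(|w|^2)$ and \eqref{eq:CS}:
\[
 L_{j+1}-L_j=-\Omega_j+\int\psi_j\cdot\cE_Z
 +O\bigl(V\nu^2+V\sigma(\nu+\delta)+VXj^{\beta-3/2}\bigr).
\]
We have $|W|_m\lesssim Vj^{(\beta-1)/2}+\nu+\delta$. So \eqref{eq:R2} with $n=m$
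gives
\[
 \Bigl|\int\psi_j\cdot\cE_Z\Bigr|\lesssim
 V^2j^{2\beta-2}+Vj^{3(\beta-1)/2}(\nu+\delta)+V(\nu+\delta)^2 .
\]
Because $\beta\le1/4$, all error terms sum to $O(VX)$, and $|L_j|\lesssim VX$.
Thus every partial sum of the $\Omega_j$ is $O(VX)$. Since $\eta$ is comparable
to $|Z|^2$, \eqref{eq:s4} yields
\begin{equation}\label{eq:s5}
 \cZ^2+\sum\|D^mZ_j\|^2\lesssim\cB .
\end{equation}

\smallskip\noindent\emph{Closing the estimate.}
We have $\|w_j\|_{H^N}\lesssim\|w_j\|+\delta_j$ and
$\nu_n\lesssim\|w_n\|_{H^N}$. So \eqref{eq:s2}, \eqref{eq:s3} and \eqref{eq:s5}
give $X^2\lesssim\cB+\cB^{1/2}X$. Hence $X^2\le C\cB$, with $C$ independent of
$\theta$ and $\epsilon$. By \eqref{eq:s1},
$\cB\le(\epsilon+C\theta)X^2+C''_\theta VX$. Choosing first $\theta$ and then
$\epsilon$ small gives $X\le C_0V$.

The bound on $U_h$ follows from Lemma~\ref{lem:cell}.
\end{proof}

We return to general $h$. From now on constants may also depend on a bound $T_0$
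for $x$ and $t$, and on the distance from the discontinuity at which we observe.

\begin{corollary}[Convergence]\label{cor:conv}
Let $V\le V_0$ and $\ell>0$. Uniformly for $0<x\le T_0$,
\[
 \int_0^{T_0}|U_h-U|^2(x,t)\,dt\lesssim h^{1/2},\qquad
 \int_{[0,T_0]\cap\{|t-x|\ge\ell\}}|U_h-U|^2(x,t)\,dt\lesssim h .
\]
\end{corollary}
\begin{proof}
Work in grid units, with $n:=1/h$. The first $N$ cells are covered by
\eqref{eq:start} and Lemma~\ref{lem:cell}. For $N\le j\le T_0n$ let $t_j$ be the
inverse of $\mu_j$. Then $t_j(-j\rho_R)=0$ and
$Dt_j=1/q=Z_1+e^{s/\gamma}$. Let $\rho_\mu$ be $\rho_L$ for $\mu>0$ and $\rho_R$
for $\mu<0$. Then $Dt_j-1/\rho_\mu=O(|w|+\kappa^3)$, so
\begin{equation}\label{eq:pos}
 t_j(\mu)=j+\mu/\rho_\mu+O(n^{1/2}),\qquad |\mu|\lesssim n .
\end{equation}
The norms of $w_j$ and of $\ab-U_j\in\cR_1$ are $O(1)$. By \eqref{eq:decay} and
\eqref{eq:pos}, the squared distance of the profile from $U$ is $O(n^{1/2})$ in
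total and $O(1)$ on $|t-j|\ge\ell n$. Rescaling multiplies these integrals
by $h$.
\end{proof}

\section{Filtering near a slip line}\label{sec:filt}

In this section $U$ is a slip line with $V\le V_0$. We first compute the moments
of the error. Then we apply the result to filters.

\subsection{Moments of the DG output}
Let $\cY_1$ be the $v$-component of the profile, and put
$I:=\int(V^2-\cY_1^2)\,d\zeta$.

\begin{lemma}[lost kinetic energy]\label{lem:I}
$I=\frac4\pi\Gamma(1-\beta)\,b^{1/m}V^2+O(V^3)$. In particular $I>0$ after
decreasing $V_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prof}, $\cY_1$ differs from $Vk*\operatorname{sgn}$ by
$O(V^2)$ in $L^1$. Using $|a|=\frac1\pi\int(1-\cos a\omega)\,\omega^{-2}d\omega$,
we find
\begin{align*}
 \int\bigl(1-(k*\operatorname{sgn})^2\bigr)
 &=2\iint k(a)k(a')|a-a'|\,da\,da'\\
 &=\frac2\pi\int_\R\frac{1-e^{-b^2\omega^{2m}}}{\omega^2}\,d\omega
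 =\frac4\pi\Gamma(1-\beta)\,b^{1/m}.\qedhere
\end{align*}
\end{proof}

The two acoustic waves are carried by
\[
 \alpha_\pm:=\bar p+k_0\pm c\rho\bar u,\qquad
 k_0:=\tfrac{\gamma-1}2\rho\,(\bar u^2+v^2-V^2).
\]
These are affine functions of $U$ that vanish at $U_L$ and $U_R$. Their fluxes
are $(1\pm c)\alpha_\pm+Q_\pm$, where
\[
 Q_\pm:=\bar u\,(\gamma p-c^2\rho+k_0\pm c\rho\bar u)\mp ck_0 .
\]
At $U_L$ and $U_R$, $Q_\pm$ vanishes and $dQ_\pm$ is a multiple of $dv$. On
$Z=0$ we have $Q_\pm/q=\pm\frac{c(\gamma-1)}2(V^2-v^2)$.

\begin{lemma}[time integrals]\label{lem:time}
Let $0<x\le T_0$, and let $\psi$ be supported in $[0,T_0]$ with total variation
at most $1$.
\begin{itemize}
\item[(a)] For smooth $Q$, replacing $U_h(x,\cdot)$ by the trace $U_j$ at the
left end of its cell changes $\int Q(U_h)\psi\,dt$ by $O(h)$, if $j\ge N$.
\item[(b)] $\int Q_\pm(U_h(x,t))\psi(t)\,dt=O(h^{1-\beta})$. If $\psi$ has
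Lipschitz constant $O(1)$ on $|t-x|\le Ch^{1/2}$, for a suitable $C$, then
\[
 \int Q_\pm(U_h(x,t))\psi(t)\,dt=
 \pm\tfrac{c(\gamma-1)}2\,I\,h^{1-\beta}x^\beta\psi(x)+O(h^{1-\beta/2}).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Work in grid units, with $n:=1/h$. For $j<N$ the integral and the main term in
(b) are both $O(1)$. So let $j\ge N$, and regard $\psi$ as a function of $\mu$.
This does not change its variation.

(a) By Lemma~\ref{lem:exp}, $(Q(\ab(\xi))-Q(U_j))/q=f(W)DW+r$ with $f$ smooth
and $r\in\cR_2$. This expression has norm $O(1)$. At a cost $O(1)$ we may
therefore mollify $\psi$ at unit scale. Then $D\psi$ is bounded in $L^1$ and
$L^2$, and $\int\psi r=O(1)$ by \eqref{eq:R2}. Also
\[
 \int\psi f(W)DW=\int\psi f(W)D\tW+\int\psi\,(f(W)-f(\tW))Dw
 -\int D(\psi f(\tW))\,w=O(1).
\]

(b) We first show that, for every bounded interval $J$,
\begin{equation}\label{eq:int}
 \Bigl|\int_Jy_j\,d\mu\Bigr|\lesssim\Theta_j^{1/2}.
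\end{equation}
Let $\chi$ be $1_J$ mollified at the scale $\Theta_j$. Then
$\|\chi-1_J\|\lesssim\Theta_j^{1/2}$, and
$\nl\chi_i+\|D^{m+1}\chi\|\lesssim i^{(\beta-1)/2}$ for $N\le i\le j$. Sum
\eqref{eq:y} over $N\le i<j$ with the test function $\chi$. Theorem~\ref{thm:stab}
and $\|y_N\|_{L^1}\lesssim1$ give
\[
 \Bigl|\int\chi y_j\Bigr|\lesssim1+\sum_{i<j}(\nu_i+\delta_i)\,i^{(\beta-1)/2}
 \lesssim j^{\beta/2}.
\]
This proves \eqref{eq:int}.

By (a) it suffices to evaluate $\int\mathcal Q(W_j)\psi\,d\mu$, where
$\mathcal Q:=Q_\pm/q$. On each half line $\mu\gtrless0$,
\[
 \mathcal Q(W_j)=\mathcal Q(\tW_j)+\text{const}\cdot y_{j,1}+O(\kappa^2|w_j|+|w_j|^2),
\]
where $y_{j,1}$ is the $v$-component of $y_j$. By \eqref{eq:int} and the bounded
variation of $\psi$, the second term contributes $O(\Theta_j^{1/2})$. By
Theorem~\ref{thm:stab}, so does the third.

The first term is $O(\kappa^3)$, so it contributes $O(\Theta_j)$, and its
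integral is $\pm\frac{c(\gamma-1)}2I\Theta_j$. Its part on $|\mu|>n^{1/2}$ is
$O(\Theta_j^3/n)=O(1)$. On $|\mu|\le n^{1/2}$, \eqref{eq:pos} and the Lipschitz
bound give $\psi=\psi(x)+O(n^{-1/2})$. Rescaling proves (b).
\end{proof}

Define the \emph{spurious sound field}
\[
 \Uac(x,t):=\frac{(\gamma-1)\beta I}{4c^3}\Bigl(t-\frac{|x-t|}c\Bigr)^{\beta-1}r_\pm
 \qquad\text{for } 0<\pm(x-t)<ct,
\]
and $\Uac:=0$ elsewhere. Here
$r_\pm:=\bigl(1,\ 1\pm c,\ \mp V,\ \frac{c^2}{\gamma-1}+\frac{1+V^2}2\pm c\bigr)$
is the eigenvector of $F'(U(x,t))$ for the speed $1\pm c$. The field is locally
integrable in $x$ and in $t$.

\begin{theorem}[Exact order of the moments]\label{thm:mom}
Let $d\ge1$, let $U$ be a slip line with $0<V\le V_0$, and let
$\phi\in C_c^2(0,\infty)$.
\begin{itemize}
\item[(i)] If $T>0$ and $T\notin\operatorname{supp}\phi$, then
\[
 \int(U_h-U)(x,T)\,\phi(x)\,dx=h^{1-\beta}\int\Uac(x,T)\,\phi(x)\,dx+O(h^{1-\beta/2}).
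\]
\item[(ii)] Uniformly for $x$ in a compact subset of
$(0,\infty)\setminus\operatorname{supp}\phi$,
\[
 \int(U_h-U)(x,t)\,\phi(t)\,dt=h^{1-\beta}\int\Uac(x,t)\,\phi(t)\,dt+O(h^{1-\beta/2}).
\]
\end{itemize}
The constants depend on $\phi$ only through a compact set that contains its
support and avoids $T$, respectively $x$, and linearly through $\|\phi\|_{C^2}$.
\end{theorem}
\begin{proof}
Splitting $\phi$, we may assume that the exact solution is a single state
$U_\circ\in\{U_L,U_R\}$ where it is tested.

Let $\alpha$ be an affine function of $U$ with flux $f$, let $\lambda>0$, and
put $Q:=f-\lambda\alpha$. Let $\varphi\in C_c^2(\R)$ and let $x_*$ be a break
point. Test \eqref{eq:DG} on $(0,x_*)$ with the continuous piecewise linear
interpolant of $\varphi(x-\lambda t)$. Since $U_h$ is bounded,
\begin{multline}\label{eq:weak}
 \int_0^{x_*}\alpha(U_h(x,T))\,\varphi(x-\lambda T)\,dx
 +\int_0^Tf(U_h(x_*,t))\,\varphi(x_*-\lambda t)\,dt\\
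 =\int_0^T\!\!\int_0^{x_*}Q(U_h)\,\varphi'(x-\lambda t)\,dx\,dt+O(h),
\end{multline}
provided that $\alpha(U_R)\varphi(x)=0$ for $x>0$ and $f(U_L)\varphi(x)=0$ for
$x<0$. We use \eqref{eq:weak} in two ways.

For (i), choose $\varphi(x-\lambda T)=\phi(x)$, and $x_*$ beyond $T$ and the
support of $\phi$. The second integral vanishes.

For (ii), let $x_*$ be the left end of the cell that contains $x$. Choose
$\varphi(x_*-\lambda t)=\phi(t)$, and $T$ beyond $x_*$ and the support of $\phi$.
The first integral vanishes. By Lemma~\ref{lem:time}(a), the second equals
$\lambda\int\alpha(U_h(x,t))\phi\,dt+\int Q(U_h(x,t))\phi\,dt+O(h)$.

\emph{Speed $\lambda=1$.} Let $l$ be a left eigenvector of $F'(U_\circ)$ for the
eigenvalue $1$. Put $\alpha:=l\,(U-U_\circ)$ and $f:=l\,(F(U)-F(U_\circ))$. The
function $\varphi(x-t)$ is supported where $U=U_\circ$, at a positive distance
from the slip line, so the proviso holds. Since $Q=O(|U_h-U_\circ|^2)$,
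Corollary~\ref{cor:conv} shows that all integrals of $Q$ are $O(h)$. Hence the
moments of $\alpha(U_h)$ are $O(h)$.

\emph{Speeds $\lambda=1\pm c$.} Take $\alpha=\alpha_\pm$ and $Q=Q_\pm$. The
proviso holds, since $\alpha$ and $f$ vanish at both states. In case (ii),
Lemma~\ref{lem:time}(b) gives $\int Q(U_h(x,t))\phi\,dt=O(h^{1-\beta/2})$.

On the right side of \eqref{eq:weak}, apply Lemma~\ref{lem:time}(b) for each $x$
with $\psi(t)=\varphi'(x-\lambda t)1_{[0,T]}(t)$. The Lipschitz condition fails
only for $x$ in a set of measure $O(h^{1/2})$, which contributes $O(h)$. With
$t_*:=\min(x_*,T)$, the right side is, up to $O(h^{1-\beta/2})$,
\[
 \pm\frac{c(\gamma-1)I}2\,h^{1-\beta}\int_0^{t_*}\tau^\beta\varphi'(\mp c\tau)\,d\tau
 =\frac{(\gamma-1)\beta I}2\,h^{1-\beta}\int_0^{t_*}\tau^{\beta-1}\varphi(\mp c\tau)\,d\tau .
\]
There is no boundary term, because $\varphi(\mp ct_*)=\phi(t_*)=0$.

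Substitute $\mp c\tau=x-\lambda t$. This means $\tau=t-|x-t|/c$, and $0<\tau<t_*$
corresponds to $0<\pm(x-t)<ct$. The Jacobian is $1/c$ in case (i) and
$\lambda/c$ in case (ii), where replacing $x_*$ by $x$ costs $O(h)$. In both
cases the moments of $\alpha_\pm(U_h)$ are therefore, up to $O(h^{1-\beta/2})$,
those of
\[
 \frac{(\gamma-1)\beta I}{2c}\,h^{1-\beta}\Bigl(t-\frac{|x-t|}c\Bigr)^{\beta-1}
 1_{0<\pm(x-t)<ct}.
\]

At $U_\circ$ we have $d\alpha_\pm=dp\pm c\,du+(\gamma-1)v\,dv$, and the left
eigenvectors for the speed $1$ are spanned by $dv$ and $ds$. These four forms are
a basis. On the eigenvector for the speed $1\pm c$ with density component $1$,
$d\alpha_\pm$ equals $2c^2$ and the other three vanish. This identifies $\Uac$.
\end{proof}

In particular, let $J$ be a compact interval with nonempty interior in
$\{x:0<|x-T|<cT\}$. For every $l\ge3$ and small $h$, the $H^{-l}(J)$ norm of
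$(U_h-U)(\cdot,T)$ lies between two positive multiples of $h^{(2d+1)/(2d+2)}$.

\subsection{Application to SIAC and PSIAC filters}

\begin{corollary}[The sound passes every filter]\label{cor:filter}
Under the assumptions of Theorem~\ref{thm:mom}, let $U_h^\star$ be obtained from
$U_h$ by either
\begin{itemize}
\item[(a)] a local filter in the sense of Definition~\ref{def:filter}, or
\item[(b)] a nonlinear post-processor that reproduces constant states and whose
value at $x$ is a function, bounded in $C^2$ uniformly in $h$, of the DG
polynomials on a fixed number of cells around $x$.
\end{itemize}
Then for every $x>0$ outside the support of $\phi$,
\[
 \lim_{h\to0}h^{\beta-1}\int(U_h^\star-U)(x,t)\,\phi(t)\,dt=\int\Uac(x,t)\,\phi(t)\,dt .
\]
Consequently, for each compact interval $J$ with nonempty interior in
$\{t:0<|x-t|<ct\}$,
\[
 \liminf_{h\to0}\ h^{-\frac{2d+1}{2d+2}}\int_J|\rho_h^\star-\rho|(x,t)\,dt>0 .
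\]
If the filter is a convolution near $\operatorname{supp}\phi$, both statements
also hold at each fixed time, with integration in $x$.
\end{corollary}
\begin{proof}
(a) For small $h$ and $t\in\operatorname{supp}\phi$, the exact solution is
constant on the support of $K_{h,x}$. Integrate Theorem~\ref{thm:mom}(ii)
against $K_{h,x}$, and use that $\int\Uac(x,t)\phi(t)\,dt$ is continuous in $x$.

(b) Assume again that one state $U_\circ$ is observed, and linearize the
post-processor at $U_\circ$. The linear part is a matrix-valued local filter. It
reproduces constants because the post-processor does. The rest is quadratic in
$U_h-U_\circ$ on the stencil, so its time integral is $O(h)$ by
Corollary~\ref{cor:conv}.

The lower bound follows by taking $\phi\ge0$ supported in $J$, since the density
component of $\Uac$ is positive there.

For a convolution, move the kernel onto $\phi$. The new test functions are
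bounded in $C^2$ and converge uniformly to $\phi$. Apply
Theorem~\ref{thm:mom}(i).
\end{proof}

Switching to one-sided kernels near the slip line does not affect the corollary,
which concerns points at a fixed distance from it.

\subsection{Examples}

\begin{example}
The table compares the moment order for smooth linear problems with the order in
the acoustic wedge of a slip line. The last row evaluates Lemma~\ref{lem:I}.
\begin{center}
\begin{tabular}{lccc}
degree $d$ & 1 & 2 & 3\\ \hline
smooth linear problem & 3 & 5 & 7\\
slip line & $3/4$ & $5/6$ & $7/8$\\
$\lim_{V\to0}I/V^2$ & 0.637 & 0.367 & 0.258
\end{tabular}
\end{center}
\end{example}

\begin{example}
Let only the density jump, so that $v_L=v_R$. On the line through $U_L$ and
$U_R$ we have $F(U)=U+\text{const}$. So \eqref{eq:DG} reduces to the DG method
for $\partial_t\rho+\partial_x\rho=0$, and $u$ and $p$ are exact. By
\eqref{eq:pade}, for $x=jh\le T_0$,
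\[
 |R(-ih\omega)^j-e^{-ix\omega}|\lesssim h^{2d+1}|\omega|^{2d+2}.
\]
Smooth time averages at the break points therefore have order $2d+1$, in spite
of the jump. The loss in Theorem~\ref{thm:mom} comes from the term $\rho v^2/2$
in the energy, which bends the set of states joining the two sides of a slip
line.
\end{example}

\section{Conclusion}

Cutting DG output at a discontinuity and filtering the pieces presumes that the
moments on each piece are accurate. For the Euler equations this can fail
already for a piecewise constant solution with one weak jump.
\begin{itemize}
\itm \emph{Stability}: For weak contacts in supersonic flow, the DG method of any
degree $d\ge1$ stays bounded and converges without a limiter.
\itm \emph{Order}: For a slip line, the moments in the acoustic wedge have exact
order $(2d+1)/(2d+2)$. Raising the degree never reaches first order.
\itm \emph{Filters}: The leading error is itself a sound wave, smooth inside the
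wedge. Local filters preserve it, whatever their degree, knots or position
dependence.
\itm \emph{Scope}: The proofs cover planar flow, uniform meshes, exact
integration in space and time, and small jumps. The upper bound of order
$1-\beta$ is for moments; we do not claim it pointwise. Subsonic flow, limiters
and shocks are not treated.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BAR} J. W. Banks, T. Aslam, W. J. Rider. On sub-linear convergence for
linearly degenerate waves in capturing schemes. \emph{J. Comput. Phys.} 227 (2008).
\bibitem{BS} J. H. Bramble, A. H. Schatz. Higher order local accuracy by averaging
in the finite element method. \emph{Math. Comp.} 31 (1977).
\bibitem{CC} J. Casper, M. H. Carpenter. Computational considerations for the
simulation of shock-induced sound. \emph{SIAM J. Sci. Comput.} 19 (1998).
\bibitem{CKKO} S. Chu, O. A. Kovyrkina, A. Kurganov, V. V. Ostapenko. Experimental
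convergence rate study for three shock-capturing schemes and development of
highly accurate combined schemes. arXiv:2304.10960.
\bibitem{CG} B. Cockburn, J. Guzm\'an. Error estimates for the Runge--Kutta
discontinuous Galerkin method for the transport equation with discontinuous
initial data. \emph{SIAM J. Numer. Anal.} 46 (2008).
\bibitem{CLSS} B. Cockburn, M. Luskin, C.-W. Shu, E. S\"uli. Enhanced accuracy by
post-processing for finite element methods for hyperbolic equations.
\emph{Math. Comp.} 72 (2003).
\bibitem{DHT} M. Delfour, W. Hager, F. Trochu. Discontinuous Galerkin methods for
ordinary differential equations. \emph{Math. Comp.} 36 (1981).
\bibitem{ES} B. Engquist, B. Sj\"ogreen. The convergence rate of finite difference
schemes in the presence of shocks. \emph{SIAM J. Numer. Anal.} 35 (1998).
\bibitem{Goo} J. Goodman. Nonlinear asymptotic stability of viscous shock profiles
for conservation laws. \emph{Arch. Rational Mech. Anal.} 95 (1986).
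\bibitem{HLM} F. Huang, J. Li, A. Matsumura. Asymptotic stability of combination of
viscous contact wave with rarefaction waves for one-dimensional compressible
Navier--Stokes system. \emph{Arch. Ration. Mech. Anal.} 197 (2010).
\bibitem{HMX} F. Huang, A. Matsumura, Z. Xin. Stability of contact discontinuities
for the 1-D compressible Navier--Stokes equations. \emph{Arch. Ration. Mech.
Anal.} 179 (2006).
\bibitem{LR} P. Lasaint, P.-A. Raviart. On a finite element method for solving the
neutron transport equation. In \emph{Mathematical Aspects of Finite Elements in
Partial Differential Equations}, Academic Press, 1974.
\bibitem{Lax} P. D. Lax. Accuracy and resolution in the computation of solutions of
linear and nonlinear equations. In \emph{Recent Advances in Numerical Analysis},
Academic Press, 1978.
\bibitem{LO} M. Luk\'a\v{c}ov\'a-Medvid'ov\'a, P. \"Offner. Convergence of
discontinuous Galerkin schemes for the Euler equations via dissipative weak
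solutions. arXiv:2202.10043.
\bibitem{MR} X. Meng, J. K. Ryan. Discontinuous Galerkin methods for nonlinear
scalar hyperbolic conservation laws: divided difference estimates and accuracy
enhancement. \emph{Numer. Math.} 136 (2017).
\bibitem{ML} M. S. Mock, P. D. Lax. The computation of discontinuous solutions of
linear hyperbolic equations. \emph{Comm. Pure Appl. Math.} 31 (1978).
\bibitem{NP} D.-M. Nguyen, J. Peters. Non-uniform discontinuous Galerkin filters via
shift and scale. arXiv:1511.08248.
\bibitem{RLKV} J. K. Ryan, X. Li, R. M. Kirby, K. Vuik. One-sided position-dependent
smoothness-increasing accuracy-conserving (SIAC) filtering over uniform and
non-uniform meshes. \emph{J. Sci. Comput.} 64 (2015).
\bibitem{RS} J. K. Ryan, C.-W. Shu. On a one-sided post-processing technique for the
discontinuous Galerkin methods. \emph{Methods Appl. Anal.} 10 (2003).
\bibitem{SW} C.-W. Shu, P. S. Wong. A note on the accuracy of spectral method applied
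to nonlinear conservation laws. \emph{J. Sci. Comput.} 10 (1995).
\bibitem{SRV} P. van Slingerland, J. K. Ryan, C. Vuik. Position-dependent
smoothness-increasing accuracy-conserving (SIAC) filtering for improving
discontinuous Galerkin solutions. \emph{SIAM J. Sci. Comput.} 33 (2011).
\bibitem{Toro} E. F. Toro. Anomalies of conservative methods: analysis, numerical
evidence and possible cures. \emph{Comput. Fluid Dyn. J.} 11 (2002).
\bibitem{ZR} D. W. Zaide, P. L. Roe. Shock capturing anomalies and the jump
conditions in one dimension. 20th AIAA Computational Fluid Dynamics Conference, 2011.
\bibitem{ZS} Q. Zhang, C.-W. Shu. Error estimates for the third order explicit
Runge--Kutta discontinuous Galerkin method for a linear hyperbolic equation in
one dimension with discontinuous initial data. \emph{Numer. Math.} 126 (2014).
\end{thebibliography}
\end{document}
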